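\documentclass[a4paper]{amsart}

\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Ao}{\mathbb{A}^1}
\newcommand{\X}{\mathcal{X}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\inthom}{\mathbf{Hom}}
\newcommand{\haut}{\operatorname{hAut}_\bullet}
\newcommand{\smk}{\operatorname{Sm}_k}
\newcommand{\oE}{\overline{E}}
\newcommand{\op}{\overline{p}}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Fibrewise Equivalences and the Localization of Fibre Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wendt's extension to simplicial sheaves of the
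criterion of Berrick and Dror Farjoun, which decides when a proper
Bousfield localization preserves the fibres of a map. One direction
follows from the uniqueness of fibrewise localization, the other from a
retraction argument. Examples show that the original formulation needs
three corrections, and these are built into the statement proved here.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the question of when a Bousfield localization
preserves the homotopy fibres of a map. For nullifications of spaces,
Berrick and Dror Farjoun \cite[Theorem 4.1]{BDF} found the answer: the
fibrewise localization of the map has to be trivial over the fibre of
$B\to L_fB$, where $B$ is the base. Wendt \cite[Theorems 1 and 6.3]{W}
extended this to proper localizations of simplicial sheaves. He used
Jardine's universally $f$-local maps, an $f$-local form of the sharp maps
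of Rezk \cite{Rezk}. Our aim is a short proof of Wendt's theorem.

We define fibrewise localization by inverting the morphisms over $B$
which are $f$-local equivalences over every simplex of $B$. For a
universally $f$-local map $E\to B$, the morphism
$E\to B\times_{L_fB}L_fE$ is then a fibrewise localization almost by
definition. This is one half of the theorem. The other half comes from
the fact that a section of an $f$-local equivalence is again one.

\begin{mainthm}
\label{thm:main}
Let $f:X\to Y$ be a morphism of simplicial sheaves on a site $T$ whose
$f$-local model structure is proper. For a morphism $p:E\to B$, write
$\op:\oE\to B$ for its fibrewise localization and $j:B\to L_fB$ for the
localization of its base. Then (i)--(iii) below are equivalent. If $p$
is locally trivial with fibre $F$, they are also equivalent to (iv).
\begin{enumerate}[(i)]
\item $p$ is universally $f$-local.
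\item $\op$ is universally $f$-local.
\item For every simplex $\sigma:S=\Delta^n\times U\to L_fB$, the canonical
square
\[
\xymatrix{
S\times_{L_fB}\oE \ar[r]\ar[d] & \op^{-1}(\sigma)\ar[d]\\
S\times_{L_fB}B \ar[r] & S
}
\]
is a simplicial homotopy pullback. Here
$\op^{-1}(\sigma)=S\times_{L_fS}L_f(S\times_{L_fB}E)$ is the localized
fibre over $\sigma$.
\item For every simplex $\sigma:S\to L_fB$ which lifts locally to $B$, the
composite
\[
S\times_{L_fB}B\to B\to B\haut(F)\to B\haut(L_fF)
\]
factors, up to simplicial homotopy, through the projection to $S$.
\end{enumerate}
\end{mainthm}

Theorem~\ref{thm:main} has the same hypotheses as the theorem in
\cite{W}. It differs from the printed statement in three places. In each
of them the literal statement is false, as Section~\ref{sec:compare} shows.
\begin{enumerate}[(1)]
\item Fibres are homotopy fibres, as they are when the maps involved are
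fibrations. Proposition~\ref{prop:pointset} gives the exact statement for
the point-set fibres of an arbitrary morphism.
\item The homotopy colimit in \cite[Definition 5.4]{W} does not always have
the fibres attributed to it there, and then (ii)$\Rightarrow$(i) can fail
(Example~\ref{ex:origin}). Whenever it does have these fibres, it is our
$\oE$. For locally trivial maps, our $\oE$ always agrees with the
classifying space construction of \cite[Section 5.2]{W}.
\item In \cite{W}, condition (iv) is imposed on all simplices. That version
still implies (i), but need not follow from it (Example~\ref{ex:root}). The
two versions coincide for $\Ao$-localization and for nullifications of
spaces at a nonempty space, since there every simplex lifts locally
(Lemma~\ref{lem:cover}).
\end{enumerate}

The proof takes up Sections~\ref{sec:prelim}--\ref{sec:main} and uses no
result of \cite{W}. It needs no model structure on diagrams and no
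identification of the fibres of a homotopy colimit. It also does without
\cite[Lemmas 6.1 and 6.2]{W}, the two reductions on which the original
proof rests.

The closest later work is in homotopy type theory. Myers
\cite[Theorem 3.13]{Myers} characterizes the fibrations for a modality by
local constancy of their localized fibres. Cherubini and Rijke
\cite[Section 4]{CR} characterize modal \'etale maps by triviality over
the fibres of the unit. Our comparison of $E$ with $B\times_{L_fB}L_fE$
is the one in Myers's ``modal prism''. Together these papers use descent
and the two orthogonal factorization systems of a modality,
cf.~\cite{RSS}. To deduce Theorem~\ref{thm:main} from them, one would
still have to construct a modality from $f$ and match their internal
notion of fibration with condition (i). The proof below omits all these
steps. Descent enters only through the classifying spaces in (iv).

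Some further ingredients are also known. Restricting to the equivalences
which survive every base change is the stabilization of \cite{CJKP}, and
fibrewise localization of spaces is treated in \cite[Chapter 6]{Hir}. The
conclusion of Lemma~\ref{lem:proper} is the ``stable units'' property of
\cite{CHK}. For its relation to products see \cite[Theorem 3.5]{GL}, and
for the $\infty$-categorical setting see \cite{GK,Mac}.
Lemma~\ref{lem:criterion} is a form of Jardine's criterion
\cite[Theorem 4.7]{W}.

\emph{Structure of the paper:} Section~\ref{sec:prelim} fixes conventions
and draws the one consequence of properness that we need.
Section~\ref{sec:fibwise} introduces fibrewise localization, and
Section~\ref{sec:main} proves the theorem. Section~\ref{sec:compare}
justifies the three corrections. Section~\ref{sec:appl} recovers the
application to $\Ao$-homotopy theory.

\section{Preliminaries on simplicial sheaves and localization}
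\label{sec:prelim}

\subsection{Simplicial sheaves}

Let $\X$ be the $\infty$-category underlying the injective model structure
\cite{Jar} on simplicial sheaves on $T$. It is an $\infty$-topos
\cite[Proposition 6.5.2.14]{HTT}. Unless we say ``point-set'', limits and
colimits are formed in $\X$. Thus a pullback is a simplicial homotopy
pullback, and an equivalence is a simplicial weak equivalence.

A \emph{simplex} of $B$ is a morphism $S=\Delta^n\times U\to B$ with
$U\in T$. A \emph{cover} is a morphism which is an epimorphism on the
sheaves $\pi_0$. A map $E\to B$ is \emph{locally trivial with fibre $F$} if
its base change to some cover $Z\to B$ is equivalent over $Z$ to
$Z\times F$. We use the following standard facts.
\begin{enumerate}[(S1)]
\item Base change preserves colimits \cite[Theorem 6.1.0.6]{HTT}. Every
object of $\X_{/B}$ is a colimit of simplices of $B$: represent it by a
morphism $Z\to B$ and write $Z$ as the homotopy colimit of its simplices
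\cite[Section 2]{Dug}.
\item Covers are stable under composition and base change, and base change
along a cover detects equivalences \cite[Section 6.2.3]{HTT}.
\item Let $\haut(F)$ be the sheaf of homotopy self-equivalences of $F$.
Pulling back a universal bundle gives a bijection from homotopy classes of
maps $B\to B\haut(F)$ to equivalence classes of locally trivial maps to $B$
with fibre $F$ \cite[Theorem 5.10]{Wclass}, \cite[Theorem 4.11]{NSS}.
\end{enumerate}
For the equivalence of (i)--(iii), only (S1) is needed.

\subsection{Bousfield localization}

As in \cite{MV,W}, an object $C$ is \emph{$f$-local} if the map of internal
homs $\inthom(Y,C)\to\inthom(X,C)$ is an equivalence. The inclusion of the
$f$-local objects $\X_f\subseteq\X$ has a left adjoint $L=L_f$. We call the
morphisms inverted by $L$ \emph{$f$-equivalences}. They are closed under
colimits and satisfy two-out-of-three.

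Local objects are closed under limits and under $\inthom(Z,-)$. By the
latter property, $Z\times-$ preserves $f$-equivalences. A square is an
$f$-local homotopy pullback exactly when $L$ turns it into a pullback.

\subsection{Properness}

From now on the $f$-local model structure is assumed to be proper.

\begin{lemma}
\label{lem:proper}
Let $C$ be $f$-local and let $Z\to C$ be any morphism. If $a:A\to A'$ is an
$f$-equivalence over $C$, then $Z\times_Ca$ is an $f$-equivalence.
Consequently
\[
L(Z\times_CA)\simeq LZ\times_CLA
\]
for every $A\to C$.
\end{lemma}

\begin{proof}
The morphism $Z\times_Ca$ is the base change of the $f$-equivalence
$Z\times a$ along the diagonal $C\to C\times C$. Choosing $C$ fibrant, we
can represent the diagonal by the $f$-local fibration
$C^{\Delta^1}\to C\times C$. Its base change to $Z\times A'$ is again an
$f$-local fibration, so right properness gives the first claim. Applying
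that claim twice shows that $Z\times_CA\to LZ\times_CLA$ is an
$f$-equivalence, and its target is local.
\end{proof}

\section{Fibrewise localization}
\label{sec:fibwise}

\begin{definition}
\label{def:fibwise}
A morphism $a$ in $\X_{/B}$ is a \emph{fibrewise $f$-equivalence} if
$Z\times_Ba$ is an $f$-equivalence for every $Z\to B$. By (S1), it is enough
to test this on the simplices of $B$.

An object $D$ of $\X_{/B}$ is \emph{fibrewise local} if $\Map_B(-,D)$ inverts
all fibrewise $f$-equivalences. A \emph{fibrewise localization} of $E\to B$
is a fibrewise $f$-equivalence $E\to\oE$ with $\oE$ fibrewise local.
\end{definition}

Fibrewise localizations are unique up to equivalence under $E$, by their
universal property. They exist by the general existence theorem for
Bousfield localizations \cite[Propositions 5.5.4.15 and 5.5.4.16]{HTT}. It
says that if $\Phi$ is a colimit-preserving functor between presentable
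$\infty$-categories, then every object of the source admits a morphism
inverted by $\Phi$ to an object which is local for all morphisms inverted
by $\Phi$. We apply it to
\[
\Phi:\X_{/B}\to\prod_{S\to B}\X_f,\qquad
A\mapsto\bigl(L(S\times_BA)\bigr)_{S\to B},
\]
where the product runs over the simplices of $B$.

\begin{lemma}
\label{lem:fibwise}
\begin{enumerate}[(a)]
\item Base change along any $B'\to B$ preserves fibrewise $f$-equivalences
and fibrewise local objects, hence fibrewise localizations.
\item If $C$ is $f$-local, the fibrewise localization of $A\to C$ is
$A\to LA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The claim about equivalences holds by definition. A fibrewise
$f$-equivalence $a$ over $B'$ is also one over $B$, because
$Z\times_Ba=(Z\times_BB')\times_{B'}a$. So if $D$ is fibrewise local over $B$,
then $\Map_{B'}(a,B'\times_BD)\simeq\Map_B(a,D)$ is an equivalence.

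(b) By Lemma~\ref{lem:proper}, $A\to LA$ is a fibrewise $f$-equivalence over
$C$. The functor $\Map_C(-,LA)$ is a fibre of $\Map(-,LA)\to\Map(-,C)$, so it
inverts every $f$-equivalence over $C$.
\end{proof}

Taking $C=\pt$, we find that the fibrewise localization of $Z\times F\to Z$
is $Z\times LF\to Z$. So if $p$ is locally trivial with fibre $F$, then $\op$
is locally trivial with fibre $LF$. In particular, the fibrewise
localization of the universal bundle is classified by a map
$B\haut(F)\to B\haut(LF)$. This is the map in (iv), cf.\
Proposition~\ref{prop:compare}. By (a), its composite with the classifying
map of $p$ classifies $\op$.

\section{Characterization of universally $f$-local maps}
\label{sec:main}

\begin{definition}[Jardine, {\cite[Definition 4.1]{W}}]
\label{def:univ}
A morphism $p:E\to B$ is \emph{universally $f$-local} if, for every simplex
$S\to B$, the pullback square of $S\to B\leftarrow E$ is an $f$-local
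homotopy pullback. In other words,
$L(S\times_BE)\to LS\times_{LB}LE$ is an equivalence.
\end{definition}

\begin{lemma}
\label{lem:criterion}
A morphism $p:E\to B$ is universally $f$-local if and only if
$S\times_BE\to S\times_{LB}E$ is an $f$-equivalence for every simplex
$S\to B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:proper}, $L(S\times_{LB}E)\simeq LS\times_{LB}LE$.
\end{proof}

For a simplex $\sigma:S\to LB$, put $B_\sigma=S\times_{LB}B$ and
$\oE_\sigma=S\times_{LB}\oE$. We say that $\sigma$ \emph{lifts locally to $B$}
if $B_\sigma\to S$ is a cover. The object $\op^{-1}(\sigma)$ in (iii) is
given by the fibre formula of \cite[Definition 5.4]{W}, applied to $jp$. By
Lemma~\ref{lem:proper} it equals $S\times_{LB}LE$. Since $L\oE\simeq LE$, the
square in (iii) is the base change along $\sigma$ of
\begin{equation}
\label{eq:square}
\vcenter{\xymatrix{
\oE\ar[r]\ar[d]_{\op} & LE\ar[d]^{Lp}\\
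B\ar[r]_j & LB.
}}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Leftrightarrow$(ii). The maps $E\to\oE$ and
$S\times_BE\to S\times_B\oE$ are $f$-equivalences. So the squares of
Definition~\ref{def:univ} for $p$ and $\op$ agree after applying $L$.

(i)$\Rightarrow$(iii). The object $P=B\times_{LB}LE$ is fibrewise local over
$B$ by Lemma~\ref{lem:fibwise}. Over a simplex $S\to B$, the map $E\to P$
becomes the composite
\[
S\times_BE\to S\times_{LB}E\to S\times_{LB}LE.
\]
These two maps are $f$-equivalences, by Lemmas~\ref{lem:criterion} and
\ref{lem:proper} respectively. Hence $E\to P$ is the fibrewise localization
of $p$. This says that \eqref{eq:square} is a pullback, and then so are its
base changes.

(iii)$\Rightarrow$(iv). Let $\sigma$ lift locally. By (iii), the base change
of $\op^{-1}(\sigma)\to S$ to the cover $B_\sigma$ is
$\oE_\sigma\to B_\sigma$, which is locally trivial with fibre $LF$. So
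$\op^{-1}(\sigma)\to S$ is itself locally trivial with fibre $LF$. Its
classifying map gives the required factorization.

(iii)$\Rightarrow$(ii) and (iv)$\Rightarrow$(ii). Let $\tau:S\to B$ be a
simplex and put $\sigma=j\tau$. Then $\tau$ defines a section $s$ of
$B_\sigma\to S$; in particular $\sigma$ lifts locally. Either hypothesis
provides a map $D\to S$ and an equivalence
\[
\oE_\sigma\simeq B_\sigma\times_SD\quad\text{over }B_\sigma .
\]
The map $S\times_B\oE\to\oE_\sigma$ is the base change of $s$ to
$\oE_\sigma$. It is therefore identified with
$s\times_SD:D\to B_\sigma\times_SD$, which is a section of the projection
\[
B_\sigma\times_SD=B\times_{LB}D\to D.
\]
This projection is the base change of $j$ along $D\to LB$, so it is an
$f$-equivalence by Lemma~\ref{lem:proper}. Its section is then an
$f$-equivalence as well, and Lemma~\ref{lem:criterion} gives (ii).
\end{proof}

\section{Comparison with the original formulation}
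\label{sec:compare}

Nothing in this section is used in the proof above.

\subsection{Constructions of fibrewise localization}

For a locally trivial map, \cite[Section 5.2]{W} applies $L$ to the local
trivializations and transition maps. The result is a morphism $E\to E^B$
over $B$ which, on a cover $Z\to B$, is $Z\times F\to Z\times LF$.

For a general map, \cite[Definition 5.4]{W} takes the colimit $E^{HD}$, over
all simplices $\tau:S\to B$, of the objects
\[
G(\tau)=S\times_{LS}L(S\times_BE).
\]
The proof of \cite[Lemma 5.6]{W} identifies $G(\tau)$ with the fibre of
$E^{HD}$ over $\tau$, and the later arguments depend on this.

\begin{proposition}
\label{prop:compare}
\begin{enumerate}[(a)]
\item If $p$ is locally trivial, then $E^B\simeq\oE$.
\item If all the maps $G(\tau)\to S\times_BE^{HD}$ are equivalences, then
$E^{HD}\simeq\oE$. This is the case if $p$ is universally $f$-local.
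\end{enumerate}
\end{proposition}

\begin{proof}
An object $D$ over $B$ is fibrewise local if it becomes so on a cover, or on
every simplex. Indeed, by Lemma~\ref{lem:fibwise}(a) the map
$D\to\overline{D}$ is then an equivalence on the cover or on every simplex,
and (S2) or (S1) applies. By Lemma~\ref{lem:fibwise}, this shows that $E^B$
is fibrewise local, and so is $E^{HD}$ under the hypothesis of (b).

In (a), the induced map $\oE\to E^B$ is an equivalence on a cover, hence an
equivalence. In (b), the projection $G(\tau)\to L(S\times_BE)$ is an
$f$-equivalence by Lemma~\ref{lem:proper}. Hence so is
$S\times_BE\to G(\tau)$, and $E\to E^{HD}$ is a fibrewise $f$-equivalence.
Finally, if $p$ is universally $f$-local, then $G(\tau)\simeq S\times_{LB}LE$
naturally in $\tau$. By (S1), $E^{HD}\simeq B\times_{LB}LE$, which has these
fibres.
\end{proof}

So (i) implies (ii) and (iii) also with $E^{HD}$ in place of $\oE$. The
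converses fail.

\begin{example}
\label{ex:origin}
Take $T=\smk$ with the Nisnevich topology and $f:\pt\to\Ao$. Let
$p:\pt\to\Ao$ be the origin. The category of simplices of $\Ao$ has the
terminal object $\mathrm{id}_{\Ao}$, so
$E^{HD}\simeq G(\mathrm{id})\simeq\Ao$. Thus $E^{HD}\to B$ is an equivalence,
and $LE\simeq LB\simeq\pt$. Conditions (ii) and (iii) therefore hold for
$E^{HD}$. But (i) fails: the fibre of $p$ over $1$ is the empty sheaf, which
is local and not contractible.
\end{example}

\subsection{The simplices in condition (iv)}

\begin{lemma}
\label{lem:cover}
Suppose that $f$ is a cover, or is of the form $\pt\to I$. Then subobjects of
$f$-local objects are $f$-local, and $j:B\to LB$ is a cover for every $B$. In
particular, every simplex of $LB$ lifts locally.
\end{lemma}

\begin{proof}
The map $\pt\to I$ has the same local objects as the cover $I\to\pt$, so we
may assume that $f$ is a cover. Let $C'$ be a subobject of a local object
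$C$. A map $Z\times Y\to C$ factors through $C'$ if and only if its
restriction along the cover $Z\times f$ does. Hence $C'$ is local. In
particular the image of $j$ is local. By the universal property of $j$, the
identity of $LB$ factors through this image.
\end{proof}

For general $f$, the restriction in (iv) cannot be removed.

\begin{example}
\label{ex:root}
Let $T$ be the site of open subsets of $\mathbb{C}$, let
$R=\mathbb{C}\setminus\{0\}$, and let $f:R\to\pt$. Since $R\times R=R$, we have
$L=\inthom(R,-)$, and the $f$-equivalences are the maps which are
equivalences on all stalks at points $z\neq0$. Fibrations are Kan fibrations
on stalks, so the $f$-local model structure is proper. As $L$ preserves
pullbacks, every map is universally $f$-local.

Let $B=R$, and let $E\to B$ be the sheaf of continuous square roots of $z$.
It is locally trivial, with fibre the constant sheaf $F=\{\pm1\}$. Removing a
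point does not disconnect an open connected subset of $\mathbb{C}$, so
$LF=F$. Also $LB=\pt$. A factorization as in (iv) for
$\sigma=\mathrm{id}_{\pt}$ would extend $E$ to a double covering of
$\mathbb{C}$, which would be trivial. But $z$ has no continuous square root on
$R$.
\end{example}

\subsection{Point-set fibres}

If $p$, $\op$ and $j$ are fibrations, the fibre products in
Theorem~\ref{thm:main} can be formed in the point-set sense. For arbitrary
$p$ they cannot. For instance, take simplicial sets and $f=\mathrm{id}$. Then
(iii) always holds, but $\Delta^0\to\Delta^1$ has an empty point-set fibre and
contractible homotopy fibres. The following proposition identifies the
missing condition.

\begin{proposition}
\label{prop:pointset}
A morphism $p$ satisfies Definition~\ref{def:univ} with point-set pullbacks if
and only if it satisfies the conditions of Theorem~\ref{thm:main} and, over
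each simplex, the map from the point-set fibre to the homotopy fibre is an
$f$-equivalence.
\end{proposition}

\begin{proof}
It suffices to show that the point-set definition implies the condition on
fibres. In this proof, fibre products are point-set ones. Factor $p$ as an
$f$-equivalence $i:E\to E'$ followed by an $f$-local fibration. The hypothesis
says that $Z\times_Bi$ is an $f$-equivalence whenever $Z\to B$ is a simplex.

Base change preserves colimits and monomorphisms. So the gluing lemma extends
this statement, first to $Z=\partial\Delta^n\times U$ by induction on $n$, and
then to every $Z$ built from cells
$\partial\Delta^n\times U\to\Delta^n\times U$. By the small object argument,
any $Z$ receives a sectionwise trivial fibration from such a cell complex,
and base changes of this map are equivalences. Hence $Z\times_Bi$ is an
$f$-equivalence for all $Z\to B$.

Now factor a simplex as an equivalence $S\to Z$ followed by a fibration
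$Z\to B$. Then $S\times_BE'\to Z\times_BE'$ is an equivalence. Hence
$S\times_BE\to Z\times_BE$ is an $f$-equivalence, and its target is the homotopy
fibre.
\end{proof}

\section{Application: fibre sequences in $\Ao$-homotopy theory}
\label{sec:appl}

\begin{corollary}
\label{cor:local}
If $B\haut(LF)$ is $f$-local, then every locally trivial map with fibre $F$ is
universally $f$-local.
\end{corollary}

\begin{proof}
The map $B\to B\haut(LF)$ factors through $j$, so (iv) holds.
\end{proof}

Compare \cite[Corollary 7.2]{W} and \cite[Proposition 4.6]{Mac}. To apply the
corollary, let $T=\smk$ with the Nisnevich topology and let $f:\pt\to\Ao$. We
take $k$ perfect, as in \cite{Morel}. Morel's theorem
\cite[Theorem 6.46]{Morel} says that, for a pointed connected $A$, the map
$L\Omega A\to\Omega LA$ is an equivalence if $\pi_0L\Omega A$ is strongly
$\Ao$-invariant.

\begin{corollary}[{\cite[Theorem 2]{W}}]
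If $\pi_0\haut(LF)$ is strongly $\Ao$-invariant, then every Nisnevich locally
trivial map with fibre $F$ is universally $\Ao$-local.
\end{corollary}

\begin{proof}
The group $H=\haut(LF)$ is a subobject of the local object $\inthom(LF,LF)$. By
Lemma~\ref{lem:cover}, $H$ is local and $L(BH)$ is connected. By Morel's
theorem, $BH\to L(BH)$ is an equivalence on loop spaces, hence an equivalence.
Now apply Corollary~\ref{cor:local}.
\end{proof}

\end{document}
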